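\documentclass[a4paper, 11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cont}{\mathrm{cont}}
\DeclareMathOperator{\hy}{hy}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}

\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\title{On Lazard's isomorphism in positive characteristic}
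\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the comparison theorem of Lazard and Tamme to arbitrary Lie groups over nonarchimedean fields of characteristic $p$. For finite dimensional coefficients, the direct limit of the locally analytic cohomology of the open subgroups is the dense subspace of hyperalgebra cohomology formed by the classes of exponential growth. Neither the growth condition nor the restriction on the coefficients can be dropped. The proof rests on a finiteness theorem for the cohomology of the Frobenius kernels of a formal group.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $G$ be a Lie group over a nonarchimedean field $K$, with Lie algebra $\fg$, and let $V$ be a locally analytic representation of $G$. For $K=\Q_p$ and finite dimensional $V$, the work of Lazard \cite{Lazard} gives an isomorphism
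\begin{equation}\label{eq:lazard}
\colim_{G'\subset G \text{ open}} H^*_{\an}(G',V) \cong H^*(\fg,V).
\end{equation}
Versions over finite extensions of $\Q_p$ are due to Huber, Kings, and Naumann \cite{HKN}, Kohlhaase \cite{Kohlhaase}, and Lechner \cite{Lechner}. Tamme \cite{Tamme} proved \eqref{eq:lazard} for every $K$ of characteristic $0$ and every barrelled $V$. Since then, Rodrigues Jacinto and Rodr\'iguez Camargo \cite{RJRC1,RJRC2} have treated solid representations of arbitrary Lie groups over finite extensions of $\Q_p$. Porat \cite{Porat} and Hauck \cite{Hauck} also allow coefficients of characteristic $p$, but the group is still a $p$-adic Lie group.

This leaves the case that $G$ itself is defined over a field of characteristic $p$. Here the Poincar\'e lemma, on which Tamme's proof is based, fails, and \eqref{eq:lazard} is false even for $G=K^\times$. The usual remedy is to replace $\fg$ by the hyperalgebra $\hy(G)$ of distributions of finite order at $1$, which Linden \cite{Linden} has brought into the theory of locally analytic representations. In characteristic $0$ this is the enveloping algebra of $\fg$, so that the right-hand side of \eqref{eq:lazard} is
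\[
H^*(\hy(G),V):=\Ext^*_{\hy(G)}(K,V).
\]
In any characteristic these groups are computed by cochains which are formal power series, whereas the left-hand side of \eqref{eq:lazard} is computed by convergent ones. One thus has to decide which formal classes have a convergent representative, and whether a convergent cocycle with a formal primitive has a convergent one. We answer both questions.

Let $G_r$ be the $r$-th Frobenius kernel of the formal group of $G$, and let $V$ be finite dimensional. Then $H^n(\hy(G),V)=\lim_r H^n(G_r,V)$. A chart of $G$ and a basis of $V$ give norms on the finite dimensional spaces $H^n(G_r,V)$ (see Section~\ref{sec:1}). We put
\[
H^n(\hy(G),V)^\dagger:=\Bigl\{(\xi_r)_r\in \lim_r H^n(G_r,V)\ \Big|\ \sup_r\|\xi_r\|^{1/p^r}<\infty\Bigr\}.
\]

\begin{thm*}
Let $K$ be a nonarchimedean field of characteristic $p>0$, let $G$ be any locally $K$-analytic Lie group, and let $V$ be a finite dimensional locally analytic representation of $G$. Fix $n\geq 0$.
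\begin{enumerate}
\item[(i)] Taylor expansion at $1$ induces an isomorphism
\[
\colim_{G'\subset G \text{ open}} H^n_{\an}(G',V)\cong H^n(\hy(G),V)^\dagger .
\]
\item[(ii)] This space is dense in $H^n(\hy(G),V)$. More precisely, there is an integer $L$ such that, for all $r$, every class in $H^n(G_r,V)$ which extends to $G_{r+L}$ comes from a locally analytic class on an open subgroup of $G$.
\item[(iii)] It is equal to $H^n(\hy(G),V)$ if and only if it is finite dimensional.
\end{enumerate}
\end{thm*}

Together with \cite{Tamme}, this settles the comparison problem for finite dimensional coefficients over every nonarchimedean field. The group need not be algebraic, and $K$ need not be locally compact or perfect. In contrast to Tamme's theorem, ours does not cover infinite dimensional $V$, and it cannot: for Banach representations both injectivity and density fail (Section~\ref{sec:5}).

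Let us outline the proof. We iterate the functor $\Phi$ which takes derived $G_1$-invariants and removes the Frobenius twist. The complexes $\Phi^rV$ compute $H^*(G_r,V)$, and their size is unbounded in general. We show that nevertheless, in a fixed range of degrees, only finitely many indecomposable complexes occur in them as direct summands (Section~\ref{sec:2}). By induction on the degree, these decompositions can be realized, up to trivial summands in the top degree, on a single small ball in $G$ (Section~\ref{sec:3}). The denominators which appear in passing from $G_r$ to $G_{r+1}$ are then bounded by the $p^r$-th power of a constant, and summing a geometric series gives convergence (Section~\ref{sec:4} and the Appendix).

For a reductive group, it follows that the left-hand side of \eqref{eq:lazard} is the rational cohomology of the algebraic group (Corollary~\ref{cor:reductive}). For compact $G$, Tamme's formula $H^*_{\an}(G,V)\cong H^*(\fg,V)^G$ is replaced by a spectral sequence, which for reductive groups becomes a K\"unneth formula (Corollary~\ref{cor:compact}).

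The route through formal cochains was taken in characteristic $0$ by Lechner \cite{Lechner}. The finiteness statement of Section~\ref{sec:2} is an analogue of the property of finite $F$-representation type of Smith and Van den Bergh \cite{SVdB}; for Frobenius summands in the invariant theory of reductive groups see \cite{RSV}. The first step in its proof is a uniform bound for Frobenius nilpotence in the spirit of Hartshorne and Speiser \cite{HS}.

\subsection*{Notations and conventions}

From now on $K$ has characteristic $p>0$. It carries a nontrivial nonarchimedean absolute value and is complete unless stated otherwise. We write $\cO$ for its valuation ring and fix $\pi\in K$ with $0<|\pi|<1$. Lie groups and locally analytic representations are defined as in \cite{Tamme}, and $H^*_{\an}$ is the cohomology of locally analytic cochains.

The cohomology modules of a complex $X$ are denoted by $h^i(X)$, and its canonical truncations by $\tau_{\le n}X$ and $\tau_{\geq n}X$. If $\Lambda$ is an augmented algebra over $k=\cO$ or $K$ which is free as a $k$-module, then $\Lambda^+$ is its augmentation ideal. For a bounded below complex $X$ of $\Lambda$-modules, $C(\Lambda,X)$ is the total complex of the bar complex $\Hom_k(\Lambda^{\otimes\bullet},X)$. It computes $H^*(\Lambda,X):=\Ext^*_\Lambda(k,X)$.

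\section{Analytic cochains and the hyperalgebra}
\label{sec:1}

In this section, we express both sides of the comparison in terms of the Frobenius kernels and their integral forms.

Choose coordinates $x=(x_1,\dots,x_d)$ centered at $1\in G$. After rescaling them, the group law has coefficients in $\cO$. In particular, small balls around $1$ are subgroups. For $\alpha\in\N^d$ let $\partial_\alpha$ be the linear form on $K[[x]]$ which extracts the coefficient of $x^\alpha$. The hyperalgebra is the cocommutative Hopf algebra
\[
U:=\hy(G)=\bigoplus\nolimits_\alpha K\partial_\alpha ,
\]
whose product is dual to the group law. The $\partial_\alpha$ with all $\alpha_i<p^r$ span a Hopf subalgebra $u_r$, the dual of the coordinate ring of $G_r$. Note that $u_0=K$. For $m\geq0$ the group law is also integral in the coordinates $x/\pi^m$, so we have Hopf algebras over $\cO$
\[
U_m:=\bigoplus\nolimits_\alpha \cO\,\pi^{m|\alpha|}\partial_\alpha,\qquad u_{m,r}:=U_m\cap u_r .
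\]
They decrease as $m$ grows. We write $H^*(G_r,X)$ for $H^*(u_r,X)$ or $H^*(u_{m,r},X)$, according as $X$ is a complex over $U$ or over $U_m$. Since $u_{m,r}$ is finite free over $\cO$, these groups commute with $\otimes_\cO K$. If $X$ is a bounded below complex of $U$-modules with finite dimensional $h^i(X)$, then the Mittag-Leffler condition gives
\begin{equation}\label{eq:lim}
H^n(U,X)=\lim_r H^n(G_r,X).
\end{equation}

Now let $X$ be a bounded complex of $\cO$-torsion free $U_m$-modules, and write $X_K:=X\otimes_\cO K$. The complexes $C_r:=C(u_{m,r},X)$ form a tower with surjective transition maps, and $C(U,X_K)=\lim_r (C_r\otimes K)$. We define
\begin{equation}\label{eq:dagger}
C^\dagger:=\Bigl\{(f_r)_r\in\lim_r (C_r\otimes K)\ \Big|\ \exists\, a\ \forall\, r\colon f_r\in\pi^{-ap^r}C_r\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:dagger}
We have $C^\dagger=\bigcup_{m'\geq m}C(U_{m'},X)\otimes K$.
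\end{lemma}
\begin{proof}
A cochain in $j$ arguments is given by its values $f_\alpha\in X_K$, $\alpha\in\N^{dj}$, on the basis of $U_m^{\otimes j}$. It belongs to the right-hand side iff there is an $a$ with $\pi^{a(1+|\alpha|)}f_\alpha\in X$ for all $\alpha$. It belongs to $C^\dagger$ iff the same holds with $p^{r(\alpha)}$ in place of $1+|\alpha|$, where $r(\alpha)$ is the least $r$ with all $\alpha_i<p^r$. These conditions are equivalent, because $p^{r(\alpha)}\le 1+p|\alpha|$ and $|\alpha|\le djp^{r(\alpha)}$.
\end{proof}

Let $V$ be a finite dimensional locally analytic representation, given near $1$ by the series $\sum\rho_\alpha x^\alpha$. It is a $U$-module on which $\partial_\alpha$ acts as $\rho_\alpha$. Fix a basis of $V$. The lattice $V_\cO$ which it spans is stable under $U_m$ for large $m$. The space $\Hom_K(U^{\otimes j},V)$ consists of the $V$-valued formal power series on $G^j$, and the bar differential is the usual differential of inhomogeneous group cochains. By the proof of the lemma, $C^\dagger$ for $X=V_\cO$ is the subcomplex of series converging near the origin, that is, of germs of analytic cochains. Hence
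\begin{equation}\label{eq:germs}
\colim_{G'\subset G\text{ open}}H^n_{\an}(G',V)=H^n(C^\dagger),
\end{equation}
and the map of the Theorem is induced by the inclusion $C^\dagger\subset C(U,V)$.

A cochain in $C(u_r,V)$ is a polynomial with exponents less than $p^r$. Its norm is the largest absolute value of a coordinate of a coefficient. The norm of a class in $H^n(G_r,V)$ is the infimum of the norms of its representatives. Thus $(\xi_r)_r$ lies in $H^n(U,V)^\dagger$ iff there is an $a$ such that $\pi^{ap^r}\xi_r$ comes from $H^n(C_r)$ for all $r$. This condition does not depend on the choice of $m$.

\section{Frobenius descent}
\label{sec:2}

The aim of this section is the finiteness statement announced in the Introduction (Proposition~\ref{prop:formal}). From here until the proof of the Theorem in Section~\ref{sec:4}, we use only the formal group law over $\cO$, and \emph{we assume that $K$ is perfect, but not necessarily complete}.

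The formula $\langle F\mu,f\rangle=\langle\mu,f^p\rangle^{1/p}$ defines a ring endomorphism of $U$, explicitly
\[
F\Bigl(\sum c_\alpha\partial_\alpha\Bigr)=\sum c_{p\beta}^{1/p}\,\partial_\beta .
\]
Let $(\Lambda,\lambda_r)$ stand for $(U,u_r)$ or $(U_m,u_{m,r})$. Then $F(\Lambda)=\Lambda$ and $F^r(\lambda_{r+l})=\lambda_l$. If all $\alpha_i<p^r$, then Lucas' congruence shows that $\partial_{p^r\beta}\partial_\alpha$ equals $\partial_{p^r\beta+\alpha}$ up to terms of lower order. So the basis elements with index divisible by $p^r$ form a basis of $\Lambda$ as a right $\lambda_r$-module. It follows that $\ker(F^r|_\Lambda)=\Lambda\lambda_r^+$, and that injective $\Lambda$-modules are injective over $\lambda_r$.

Let $F^*$ be restriction of scalars along $F$. Its right adjoint is $M\mapsto M^{\lambda_1}$, where $F(\mu)$ acts on the invariants as $\mu$ did. We denote the right derived functor of the latter by $\Phi\colon D^+(\Lambda)\to D^+(\Lambda)$. For a complex $X$ of injectives we have $\Phi^rX=X^{\lambda_r}$, which again consists of injectives. Therefore
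\begin{equation}\label{eq:twist}
H^i(G_l,\Phi^rX)=H^i(G_{r+l},X),\qquad h^i(\Phi^rX)=H^i(G_r,X),
\end{equation}
compatibly with restriction in $l$. A scalar $c$ acts on the left-hand sides as $c^{p^r}$ acts on the right-hand sides. We write
\[
\Phi_n^r:=\tau_{\le n}\Phi^r .
\]
As $\Phi$ is left exact, for $r\geq1$ this is the $r$-th iterate of $\Phi_n:=\tau_{\le n}\Phi$.

Let $\cD\subset D^+(U)$ be the full subcategory of complexes with finite dimensional cohomology modules. Superscripts, as in $\cD^{\geq0}$ or $\cD^{[0,n]}$, restrict the degrees in which cohomology may occur. We identify $F^*K$ with $K$ and write $\eta_r\colon K\to\Phi^rK$ for the unit. It is bijective on $h^0$. For $\beta\colon T\to K$, the morphism $\eta_r\beta$ is adjoint to $F^{r*}\beta$. By adjunction, $\gamma\mapsto\gamma^{(r)}:=\Phi^r(\gamma)\eta_r$ is a bijection from $\Hom(K[-i],X)$ to $\Hom(K[-i],\Phi^rX)$, and $h^i(\gamma^{(r)})$ sends $1$ to the restriction of $\gamma$ to $G_r$. We will use two consequences of \eqref{eq:lim}:
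\begin{itemize}
\item If $\gamma\neq0$, then $h^i(\gamma^{(r)})\neq0$ for large $r$.
\item If $X\in\cD^{\geq i}$, then $h^i(\Phi^rX)=h^i(X)^U$ is a trivial module for large $r$.
\end{itemize}

Idempotents split in a triangulated category with a bounded $t$-structure \cite{LC}. For bounded $X\in\cD$, the endomorphisms which vanish on $h^*(X)$ form a nilpotent ideal of finite codimension in $\End(X)$. Hence $X$ is a finite sum of objects with local endomorphism rings, and the Krull--Schmidt theorem holds for bounded objects.

\begin{prop}\label{prop:formal}
Let $n\geq0$ and $X\in\cD^{\geq0}$.
\begin{enumerate}
\item[(a)] There is an indecomposable $I_n\in\cD^{[0,n]}$ with $h^0(I_n)=K$ which is a direct summand of $\Phi_n^rK$ for all large $r$.
\item[(b)] For all large $r$ we have $\Phi_n^rX\cong I_n^s\oplus Y$ with $s\geq 0$ and $Y\in\cD^{[1,n]}$.
\item[(c)] There are a finite direct sum $P$ of objects $K[-i]$, $0\le i\le n$, and a morphism $P\to X$ such that $\Phi_n^rP\to\Phi_n^rX$ is a split epimorphism for all large $r$.
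\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$, starting from the empty statement (c) for $n=-1$. By adjunction, the splitting in (c) means that every morphism $F^{r*}T\to X$ with $T\in\cD^{\le n}$ factors through $P$.

\emph{Proof of} (a). The functor $F^*$ induces a semilinear endomorphism $\varphi$ of the graded ring $H:=H^*(U,K)$. Put $J_r:=\ker\varphi^r$. The fibre $M_r$ of $\eta_r$ lies in $\cD^{\geq2}$, and a morphism $\beta\colon T\to K$ factors through $M_r$ iff $F^{r*}\beta=0$. We apply (c) for $n-1$ to $M_r[2]$. This gives finitely many homogeneous elements $a_\nu\in J_r$ and an integer $r'$, all depending on $r$, with the following property:
\begin{equation}\label{eq:generators}
\begin{gathered}
\text{If $T\in\cD^{\le n+1}$ and $\beta\colon F^{r'*}T\to K$ satisfies $F^{r*}\beta=0$,}\\
\text{then $\beta=\textstyle\sum a_\nu\beta_\nu$ for suitable $\beta_\nu\colon F^{r'*}T\to K[-\deg a_\nu]$.}
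\end{gathered}
\end{equation}
Taking $T=K[-j]$, we see that the $a_\nu$ generate $J_r$ as a right ideal in degrees $\le n+1$.

The graded subspaces $S_r:=\varphi^r(J_{r+1})=J_1\cap\varphi^r(H)$ decrease with $r$. They vanish in degree $0$. Their intersection is zero, because a class of positive degree in $\varphi^r(H)$ restricts to zero on $G_r$. Let $j\le n+1$ and suppose that $S_r$ vanishes in degrees $<j$. Then $\varphi^r$ kills the generators of $J_{r+1}$ of degree $<j$, so the degree $j$ part of $S_r$ is spanned by the images of the finitely many generators of degree $j$. Being finite dimensional, it becomes zero when $r$ is increased. By induction on $j$ we find an $r\geq1$ such that $J_r=J_{r-1}$ in degrees $\le n+1$.

Fix this $r$ and put $r_0:=r-1+r'$. Let $\beta\colon T\to K$ with $T\in\cD^{\le n+1}$ be killed by $F^{(r_0+1)*}$. By \eqref{eq:generators} we can write $F^{r'*}\beta=\sum a_\nu\beta_\nu$. As $\varphi^{r-1}(a_\nu)=0$, we get $F^{r_0*}\beta=0$. We apply this to the fibre $T$ of $K\to\Phi_n^{r_0+1}K$ and conclude that $\eta_{r_0}$ extends to $\Phi_n^{r_0+1}K$. Applying powers of $\Phi_n$, we obtain for every $j\geq r_0$ morphisms in both directions between $\Phi_n^jK$ and $\Phi_n^{j+1}K$ which are bijective on $h^0$. In a decomposition of either object into indecomposables, exactly one summand has $h^0\neq0$. The induced morphisms between these two summands have non-nilpotent composites, so they are isomorphisms. This proves (a). Since $\Phi_nI_n$ is a summand of $\Phi_n^{r_0+1}K$, we also get
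\begin{equation}\label{eq:selfsimilar}
\Phi_nI_n\cong I_n\oplus Y_n\quad\text{with } Y_n\in\cD^{[1,n]}.
\end{equation}

\emph{Proof of} (b). Call $X\in\cD^{\geq0}$ \emph{regular} if (b) holds for $X$. By \eqref{eq:selfsimilar} it is enough to have the decomposition for one $r$. Thus $X$ is regular iff $\Phi X$ is. Regularity depends only on $\tau_{\le n}X$ and passes to finite direct sums and direct summands. The object $K$ and all objects of $\cD^{\geq1}$ are regular.

We claim that, for $i\geq2$, \emph{the cone of a morphism $Z\to X$ with $Z\in\cD^{\geq i}$ and $X$ regular is regular.} This implies (b): for any $X\in\cD^{\geq0}$ and large $r$, the object $\Phi^rX$ is the cone of a morphism $(\tau_{\geq1}\Phi^rX)[-1]\to K^s$.

For $i\geq n+2$ the cone has the same truncation $\tau_{\le n}$ as $X$. So let $2\le i\le n+1$ and assume the claim for $i+1$. We first treat a morphism $\gamma\colon K[-i]\to X$. If $\gamma=0$, its cone is $X\oplus K[1-i]$, which is regular. Otherwise choose $r_1$ with $h^i(\gamma^{(r_1)})\neq0$. If $i=n+1$, then $\Phi_n^{r_1}\cone(\gamma)\cong\Phi_n^{r_1}X$, and we are done.

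Let $i\le n$, and put $X_1:=\tau_{\geq i}\Phi^{r_1}X$ and $I:=I_{n-i}[-i]$. The morphism $\gamma_1\colon K[-i]\to X_1$ induced by $\gamma^{(r_1)}$ is nonzero. For large $r_2$ we therefore have $h^i(\gamma_1^{(r_2)})\neq0$, and by (b) for $n-i$ the object $\Phi_n^{r_2}X_1$ is a sum of copies of $I$ and an object of $\cD^{\geq i+1}$. With $r=r_1+r_2$, the projection to a suitable copy gives a morphism $t\colon\Phi_n^rX\to I$ such that $t\circ\Phi_n^r(\gamma)$ is nonzero on $h^i$. We may assume that $I$ is a summand of $\Phi^r_n(K[-i])$. Let $\iota\colon I\to\Phi^rK[-i]$ be the resulting morphism, and put
\[
g:=\Phi^r(\gamma)\circ\iota\colon I\to\Phi^rX .
\]
Then $g$ factors through $\Phi_n^rX$. The endomorphism $tg$ of $I$ is nonzero on $h^i(I)=K$, hence invertible. So $\tau_{\le n}\cone(g)$ is a direct summand of $\Phi_n^rX$, and $\cone(g)$ is regular. The octahedral axiom gives a triangle
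\[
\cone(\iota)\to\cone(g)\to\Phi^r\cone(\gamma).
\]
Since $\iota$ is bijective on $h^i$ and injective on $h^{i+1}$, its cone lies in $\cD^{\geq i+1}$. By the claim for $i+1$, the cone of $\gamma$ is regular.

For general $Z\in\cD^{\geq i}$ we may assume, after applying a power of $\Phi$, that $h^i(Z)=K^a$. We use induction on $a$, the case $a=0$ being the claim for $i+1$. Choose $K[-i]\to Z$ injective on $h^i$. Then $\cone(Z\to X)$ is the cone of a morphism
\[
\cone(K[-i]\to Z)\to\cone(K[-i]\to X).
\]
Its target is regular by the case just treated, and its source lies in $\cD^{\geq i}$ and has $h^i=K^{a-1}$. This proves the claim.

\emph{Proof of} (c). Choose $K^s\to X$ inducing an isomorphism onto $h^0(X)^U$. For large $r$ the composite
\begin{equation}\label{eq:v}
v\colon I_n^s\to\Phi_n^rK^s\to\Phi_n^rX\cong I_n^s\oplus Y
\end{equation}
is bijective on $h^0$. The ring $\End(I_n)$ is local with residue field $\End(h^0(I_n))=K$. Hence any morphism $I_n^s\to I_n^s\oplus Y$ which is bijective on $h^0$ is a split monomorphism with complement $Y$. By (c) for $n-1$, applied to $Y[1]$, there is a morphism $P_1\to Y$ from a finite sum of objects $K[-i]$, $1\le i\le n$, which becomes a split epimorphism under $\Phi_n^{r'}$ for large $r'$. The composite $P_1\to Y\to\Phi^rX$ has the form $\gamma^{(r)}$ for some $\gamma\colon P_1\to X$. Put $P:=K^s\oplus P_1$. The split epimorphism $\Phi_n^{r'}(I_n^s\oplus P_1)\to\Phi_n^{r+r'}X$ factors through $\Phi_n^{r+r'}P$, which proves (c).
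\end{proof}

Although we do not need it below, we record what this says about Frobenius kernels.

\begin{cor}
Let $X\in\cD^{\geq0}$, for example a finite dimensional $U$-module, and let $n\geq0$. Up to isomorphism, only finitely many indecomposable objects occur as summands of the $\Phi_n^rX$, $r\geq0$. For large $r$, the dimension of $H^n(G_r,X)$ is a polynomial in $r$ of degree at most $n$.
\end{cor}
\begin{proof}
By \eqref{eq:selfsimilar} we have $\Phi_n^rI_n\cong I_n\oplus\bigoplus_{j<r}\Phi_n^jY_n$. Now use (b) and induction on $n$.
\end{proof}

\section{Integral models}
\label{sec:3}

The decompositions of the previous section are given by formal power series. In this section, we replace them by convergent ones, assuming the density statement of the Theorem in lower degrees.

Finitely presented $\cO$-modules are finite sums of modules $\cO/c\cO$, $c\in\cO$. They form an abelian category which is closed under extensions. Let $\cD_m\subset D^+(U_m)$ be the full subcategory of complexes whose cohomology modules are finitely presented over $\cO$. By \eqref{eq:twist} and the bar complex, $\cD_m$ is stable under $\Phi$, and the natural morphism $(\Phi X)_K\to\Phi(X_K)$ is an isomorphism. For $m'\geq m$, adjunction gives a natural morphism
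\begin{equation}\label{eq:shrink}
(\Phi X)|_{U_{m'}}\to\Phi(X|_{U_{m'}}),
\end{equation}
which therefore becomes an isomorphism after tensoring with $K$.

Let $\cD_\dagger$ be the category whose objects are the bounded objects of the various $\cD_m$, with
\[
\Hom_{\cD_\dagger}(X,Y):=\colim_{m'}\ \Hom_{\cD_{m'}}(X,Y)\otimes_\cO K .
\]
As a filtered colimit of central localizations, it inherits a triangulation and a bounded $t$-structure. In particular, its idempotents split. The functor $X\mapsto X_K$ from $\cD_\dagger$ to $\cD$ is exact and $t$-exact. It is conservative, since a power of $\pi$ kills the identity of $X$ if $X_K=0$. When we speak of the effect of a morphism of $\cD_\dagger$ on cohomology, we mean its effect on $h^*(X_K)$. As before, the endomorphisms which vanish on cohomology form a nilpotent ideal. By \eqref{eq:shrink}, $\Phi_n$ defines an endofunctor of $\cD_\dagger$ which commutes with $X\mapsto X_K$.

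Every object $X$ of $\cD_\dagger$ is represented by a bounded complex of $\cO$-torsion free modules, obtained by truncating a free resolution. For such a complex Lemma~\ref{lem:dagger} gives
\begin{equation}\label{eq:Hdagger}
H^i_\dagger(X):=\Hom_{\cD_\dagger}(\cO[-i],X)=H^i(C^\dagger).
\end{equation}
We consider the following density statement, which is empty for $n=-1$.
\begin{itemize}
\item[$(\mathrm D_n)$] For all $X\in\cD_\dagger^{\geq0}$, $i\le n$, and $r\geq0$, the spaces $H^i_\dagger(X)$ and $H^i(U,X_K)$ have the same image in $H^i(G_r,X_K)$.
\end{itemize}

\begin{lemma}\label{lem:idempotent}
Assume $(\mathrm D_{n-1})$.
\begin{enumerate}
\item[(a)] If $Z\in\cD_\dagger^{[1,n]}$ is indecomposable, then so is $Z_K$.
\item[(b)] There is an $I\in\cD_\dagger^{[0,n]}$ with $I_K\cong I_n$ which admits, for all large $r$, a morphism $I\to\Phi_n^r\cO$ that is bijective on $h^0$.
\end{enumerate}
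\end{lemma}
\begin{proof}
Let $Z\in\cD_\dagger^{[1,n]}$ be defined over $U_m$. Since $U_m$ is a Hopf algebra and $Z$ is perfect over $\cO$, we have an internal Hom $E=R\Hom_\cO(Z,Z)$ in $\cD_m$, compatible with restriction to $U_{m'}$ and with $\otimes K$. It lies in $\cD_\dagger^{\geq1-n}$, and
\[
H^0_\dagger(E)=\End(Z),\quad H^0(U,E_K)=\End(Z_K),\quad h^0(E_K)=\prod\nolimits_i\End_K(h^i(Z_K)).
\]
By $(\mathrm D_{n-1})$ for $E[1-n]$ and $r=0$, the first two rings have the same image in the third. Idempotents lift modulo nilpotent ideals. So every idempotent of $Z_K$ agrees on cohomology with an idempotent of $Z$. This proves (a).

For (b), take $X=\Phi_n^r\cO$ with $r$ so large that $X_K=I_n\oplus Y$. Then $Y\in\cD^{[1,n]}$ is also a summand of $\tau_{\geq1}X_K$. Its projector agrees on cohomology with the projector onto a summand $Y'$ of $\tau_{\geq1}X$. Let $I$ be the fibre of $X\to\tau_{\geq1}X\to Y'$. The composite $Y\to X_K\to Y'_K$ is an isomorphism, whence $I_K\cong I_n$. The morphism $I\to X$ is bijective on $h^0$. For larger $r$, compose it with the morphisms induced by the unit $\cO\to\Phi\cO$.
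\end{proof}

The hypothesis $(\mathrm D_{n-1})$ does not allow us to split off summands $K[-n]$ from an object of $\cD_\dagger^{[0,n]}$. It turns out that we may disregard them.

\begin{dfn}
Fix $n$. A morphism $f$ in $\cD_\dagger^{[0,n]}$ is \emph{almost invertible} if $f_K$ is a split monomorphism with complement $K[-n]^b$ for some $b\geq0$. An object of $\cD_\dagger^{[0,n]}$ is \emph{recurrent} if it belongs to a finite set $\cS$ of objects of $\cD_\dagger^{[0,n]}$ such that, for every $Y\in\cS$, there is an almost invertible morphism from a finite direct sum of members of $\cS$ to $\Phi_nY$.
\end{dfn}

Almost invertible morphisms are stable under composition and direct sums. As $\Phi_n(K[-n])=K[-n]$, they are also stable under $\Phi_n$.

\begin{lemma}\label{lem:complement}
Assume $(\mathrm D_{n-1})$. Let $v\colon X'\to X$ be a morphism in $\cD_\dagger^{[0,n]}$ such that $v_K$ is a split monomorphism with complement $Y\in\cD^{[1,n]}$. Then, for all large $r$, the morphism $\Phi_n^r(v)$ extends to an almost invertible morphism $\Phi_n^rX'\oplus Y'\to\Phi_n^rX$ with $Y'\in\cD_\dagger^{[1,n]}$.
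\end{lemma}
\begin{proof}
By Proposition~\ref{prop:formal}(c) for $Y[1]$, there are a finite sum $P$ of objects $\cO[-i]$, $1\le i\le n-1$, and a morphism $P_K\oplus K[-n]^a\to Y\subset X_K$ such that, for all large $r$, the composite
\begin{equation}\label{eq:epi}
\Phi_n^rP_K\oplus K[-n]^a\to\Phi_n^rX_K\to\Phi_n^rY
\end{equation}
is a split epimorphism. Fix such an $r$. By $(\mathrm D_{n-1})$ we can replace $P_K\to X_K$ by a morphism which comes from $\cD_\dagger$ and has the same restriction to $G_r$. By \eqref{eq:twist} this does not change \eqref{eq:epi} on cohomology. Its composite with the old section is thus an automorphism, and it is still a split epimorphism.

Decompose $\Phi_n^rP$ into indecomposables in $\cD_\dagger$. By Lemma~\ref{lem:idempotent}(a), this decomposes the source of \eqref{eq:epi} into objects with local endomorphism rings. By the exchange property in the Krull--Schmidt theorem, the kernel of \eqref{eq:epi} has a complement which is a partial sum of this decomposition. It has the form $Y'_K\oplus K[-n]^b$ with a summand $Y'$ of $\Phi_n^rP$. The morphism $Y'\to\Phi_n^rP\to\Phi_n^rX$ is as required.
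\end{proof}

\begin{prop}\label{prop:recurrent}
Assume $(\mathrm D_{n-1})$. Then every $X\in\cD_\dagger^{[0,n]}$ is recurrent.
\end{prop}
\begin{proof}
By induction on $n$ and a shift, the objects of $\cD_\dagger^{[1,n]}$ are recurrent. Observe also that an object $Z$ is recurrent if some $\Phi_n^rZ$, $r\geq1$, receives an almost invertible morphism from a finite sum of recurrent objects and copies of $Z$. Indeed, it suffices to adjoin $Z,\Phi_nZ,\dots,\Phi_n^{r-1}Z$ to the union of the relevant sets $\cS$.

Let $I$ be as in Lemma~\ref{lem:idempotent}(b). A basis of $h^0(X_K)^U$ gives a morphism $\cO^s\to X$ in $\cD_\dagger$. Fix a large $r\geq1$. As in \eqref{eq:v}, the composite $I^s\to\Phi_n^r\cO^s\to\Phi_n^rX$ satisfies the hypothesis of Lemma~\ref{lem:complement}. So for all large $r'$ there is an almost invertible morphism
\[
(\Phi_n^{r'}I)^s\oplus Y'\to\Phi_n^{r+r'}X,\qquad Y'\in\cD_\dagger^{[1,n]}.
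\]
For $X=I$ this shows that $\Phi_n^{r'}I$ is recurrent for all large $r'$. For general $X$ it then shows that $X$ is recurrent.
\end{proof}

\section{Hyperalgebra cohomology and locally analytic group cohomology}
\label{sec:4}

We now turn recurrence into bounds for denominators, close the induction, and deduce the Theorem and its corollaries.

For a finitely presented $\cO$-module $M$, let $e(M)$ be the least real number $e\geq0$ such that every $c\in\cO$ with $|c|\le|\pi|^e$ kills the torsion of $M$. If $M'\to M\to M''$ is exact and the kernel of the first map is torsion, then
\begin{equation}\label{eq:subadd}
e(M)\le e(M')+e(M'').
\end{equation}
By \eqref{eq:twist} we have $e(h^i(\Phi X))=p^{-1}e(H^i(G_1,X))$. All our bounds come from this factor $p^{-1}$.

\begin{prop}\label{prop:bounds}
Let $X\in\cD_{m_0}$ have cohomology in degrees $0,\dots,n$ only, and assume that $X$ is recurrent. View $X$ over $U_m$ for any sufficiently large $m$. Then there are integers $c,L\geq0$ such that for all $r\geq0$:
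\begin{enumerate}
\item[(a)] $\pi^{cp^r}$ kills the torsion of $H^{n+1}(G_r,X)$.
\item[(b)] For every $z\in H^n(G_{r+L},X)$ there is a $z'\in H^n(G_{r+L+1},X)$ with $z'|_{G_r}=\pi^{cp^r}z|_{G_r}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cS\ni X$ be as in the definition. We may assume that its members have no cohomology outside the degrees $0,\dots,n$. Using \eqref{eq:shrink} and multiplying by a power of $\pi$, we realize the finitely many almost invertible morphisms in $\cD_m$, for $m$ large. From now on we work in $\cD_m$. Starting from $X_0=X$, we obtain finite sums $X_r$ of members of $\cS$ and morphisms $g_r\colon X_{r+1}\to\Phi X_r$ which are direct sums of the chosen ones. Define $f_r\colon X_r\to\Phi^rX$ by $f_0=\mathrm{id}$ and $f_{r+1}=\Phi(f_r)g_r$. Then $f_r$ factors through an almost invertible morphism
\[
X_r\to W_r:=\Phi_n^rX .
\]
Below, ``bounded'' means bounded independently of $r$.

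\emph{Step 1.} Put $Q_r:=\cone(f_r)$ and $e_r^i:=e(h^i(Q_r))$. The module $h^i(Q_r)$ is zero for $i<-1$ and torsion for $i<n$. We show that $e_r^i$ is bounded for $i\le n$. The hypercohomology spectral sequence gives $e(H^i(G_1,Q_r))\le\sum_{j\le i}e_r^j$, since all terms of total degree $i$ other than $H^0(G_1,h^i(Q_r))$ come from torsion modules. Consider the triangle
\[
\cone(g_r)\to Q_{r+1}\to\Phi Q_r .
\]
Its first term is a direct sum of objects from a finite list, and $h^{i-1}(\Phi Q_r)$ is torsion. So \eqref{eq:subadd} yields
\[
e_{r+1}^i\le c_1+p^{-1}\sum\nolimits_{j\le i}e_r^j\qquad(i\le n)
\]
with a constant $c_1$. Boundedness follows by induction on $i$.

\emph{Step 2.} Choose $L$ such that $H^n(G_L,Y_K)$ and $H^n(G_{L+1},Y_K)$ have the same image in $h^n(Y_K)$ for every $Y\in\cS':=\cS\cup\{\cO[-n]\}$. This is possible because $h^n(Y_K)$ is finite dimensional. Call a sequence of morphisms between complexes with cohomology in degrees $0,\dots,n$ a \emph{uniform isogeny} if one power of $\pi$ kills the kernels and cokernels of all induced maps on the $h^i$. The same then holds for the induced maps on $H^i(G_l,-)$. We construct a uniform isogeny
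\begin{equation}\label{eq:isogeny}
X_r\oplus\cO[-n]^{b_r}\to W_r\qquad\text{in } D^+(u_{m,L+1}).
\end{equation}

Let $N_r$ be the cokernel of $h^n(X_r)\to h^n(W_r)$ modulo torsion. By almost invertibility, it is a trivial module $\cO^{b_r}$, and the projection $q_r\colon W_r\to N_r[-n]$ has a section after tensoring with $K$. Let $W'_r$ be the fibre of $q_r$. The morphisms $X_r\to W_r$ lift to $W'_r$, and by Step~1 the lifts form a uniform isogeny. As $X_r$ is a sum of members of $\cS$, it follows that $e(H^{n+1}(G_{L+1},W'_r))$ is bounded, say by the integer $a$. The restriction to $u_{m,L+1}$ of the connecting morphism $N_r[-n]\to W'_r[1]$ is an element of $H^{n+1}(G_{L+1},W'_r)^{b_r}$. It vanishes after tensoring with $K$, so it is killed by $\pi^a$. Thus there is a morphism $s_r\colon N_r[-n]\to W_r$ over $u_{m,L+1}$ with $q_rs_r=\pi^a$. Together with $X_r\to W_r$ it gives \eqref{eq:isogeny}.

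\emph{Step 3.} By the choice of $L$ and finite generation, there is a power of $\pi$ which, for every $Y\in\cS'$, multiplies the image of $H^n(G_L,Y)$ in $h^n(Y)$ into the image of $H^n(G_{L+1},Y)$. The same power works for direct sums. By \eqref{eq:isogeny}, a larger power $\pi^c$ works for all $W_r$. Since $H^n(G_l,W_r)=H^n(G_l,\Phi^rX)$, this is (b), by \eqref{eq:twist}.

Likewise, \eqref{eq:isogeny} shows that $e(h^{n+1}(\Phi W_r))$ is bounded, say by $c_2$. Applying $\Phi$ to the triangle $W_r\to\Phi^rX\to\tau_{\geq n+1}\Phi^rX$, we get an exact sequence
\[
0\to h^{n+1}(\Phi W_r)\to h^{n+1}(\Phi^{r+1}X)\to h^0\bigl(\Phi\, h^{n+1}(\Phi^rX)\bigr).
\]
Hence $e(h^{n+1}(\Phi^{r+1}X))\le c_2+p^{-1}e(h^{n+1}(\Phi^rX))$, and $e(h^{n+1}(\Phi^rX))$ is bounded. By \eqref{eq:twist} this gives (a), after increasing $c$.
\end{proof}

\begin{cor}\label{cor:all}
The statement $(\mathrm D_n)$ holds for all $n$. Consequently, every object of $\cD_\dagger^{[0,n]}$ is recurrent.
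\end{cor}
\begin{proof}
Assume $(\mathrm D_{n-1})$. To prove $(\mathrm D_n)$, we may take $i=n$ and replace $X$ by $\tau_{\geq0}\tau_{\le n}X$. Then $X$ is recurrent by Proposition~\ref{prop:recurrent}. Now combine Proposition~\ref{prop:bounds}(b) with Lemma~\ref{lem:tower}(a) of the Appendix and \eqref{eq:Hdagger}.
\end{proof}

We return to a complete field $K$, which need not be perfect.

\begin{proof}[Proof of the Theorem]
Let $\cO'$ be the valuation ring of the perfect closure of $K$. By Corollary~\ref{cor:all}, Proposition~\ref{prop:bounds} applies to $V_\cO\otimes\cO'$ in every degree. Since $\cO'$ is faithfully flat over $\cO$, and since the complexes $C_r=C(u_{m,r},V_\cO)$ commute with this base change, its conclusions hold for $V_\cO$ as well. So for large $m$ the tower $(C_r)$ satisfies the conditions $(\mathrm T_n)$, $(\mathrm M_{n-1})$, and $(\mathrm M_n)$ of the Appendix. For $n=0$ the first two are trivial. In view of \eqref{eq:germs}, parts (b) and (c) of Lemma~\ref{lem:tower} give (i), and part (a) gives (ii).

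Let $E_r$ be the image of $H^n(U,V)$ in $H^n(G_r,V)$. The maps $E_{r+1}\to E_r$ are surjective, and $H^n(U,V)=\lim_r E_r$. By (ii), $H^n(U,V)^\dagger$ maps onto every $E_r$. If it is finite dimensional, the $E_r$ therefore stabilize, and $H^n(U,V)^\dagger=H^n(U,V)$. Otherwise $E_r\to E_{r-1}$ has a nonzero kernel for infinitely many $r$. We can then choose a compatible sequence $(\xi_r)_r$ with $\|\xi_r\|\geq r^{p^r}$ for these $r$. It does not lie in $H^n(U,V)^\dagger$. This proves (iii).
\end{proof}

Whether the growth condition is needed for a given group can be read off from the trivial representation.

\begin{cor}
The map $\colim_{G'}H^i_{\an}(G',V)\to H^i(\hy(G),V)$ is bijective for all finite dimensional $V$ and all $i\le n$ if and only if $H^i(\hy(G),K)$ is finite dimensional for all $i\le n$.
\end{cor}
\begin{proof}
By the Theorem, the map is bijective iff $H^i(U,V)$ is finite dimensional. This means that the stable images in the system $(H^i(G_r,V))_r$ have bounded dimension, which can be tested over the perfect closure. There, Proposition~\ref{prop:formal}(c) shows that $H^i(U,V)$ is a quotient of a finite sum of spaces $H^j(U,K)$ with $j\le i$.
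\end{proof}

\begin{cor}\label{cor:reductive}
Let $\bG$ be a connected reductive group over $K$ and $V$ a finite dimensional rational representation. Then restriction of cochains induces an isomorphism from rational cohomology,
\[
H^*(\bG,V)\cong\colim_{G'\subset\bG(K)\text{ open}}H^*_{\an}(G',V).
\]
\end{cor}
\begin{proof}
The space $H^n(\bG,V)$ is finite dimensional and maps isomorphically to $\lim_rH^n(G_r,V)$. This can be checked over an algebraic closure, where it is \cite[II.4.10--4.12]{Jantzen}. This isomorphism factors through the colimit, and the second factor is injective by the Theorem.
\end{proof}

\begin{cor}\label{cor:compact}
Let $G$ be compact and $V$ finite dimensional. There is a spectral sequence
\[
E_2^{ij}=H^i_{\cont}\bigl(G,H^j(\hy(G),V)^\dagger\bigr)\Longrightarrow H^{i+j}_{\an}(G,V),
\]
in which the coefficients are discrete $G$-modules. If $G$ is open in $\bG(K)$, with $\bG$ and $V$ as in Corollary~\ref{cor:reductive}, then
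\[
H^*_{\an}(G,V)\cong H^*_{\cont}(G,\F_p)\otimes_{\F_p}H^*(\bG,V).
\]
\end{cor}
\begin{proof}
For an open normal subgroup $N$, let $A_N^j$ be the space of $N$-equivariant analytic maps $G^{j+1}\to V$. Decomposing according to the coset of the first variable, we see that it is a coinduced $G/N$-module. Hence $A^\bullet:=\bigcup_NA_N^\bullet$ is a complex of acyclic discrete $G$-modules, and its hypercohomology is $H^*(A_G^\bullet)=H^*_{\an}(G,V)$. There is an $N$-equivariant analytic retraction $G\to N$, so restriction to $N^{\bullet+1}$ is a homotopy equivalence from $A_N^\bullet$ to the homogeneous analytic cochains of $N$. By the Theorem, $h^j(A^\bullet)=H^j(\hy(G),V)^\dagger$. This gives the spectral sequence.

In the reductive case, Corollary~\ref{cor:reductive} shows that the homogeneous rational cochains of $\bG$ map quasi-isomorphically to $A^\bullet$. They form a complex of vector spaces with trivial $G$-action, which gives the second assertion.
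\end{proof}

\section{Sharpness of the Theorem}
\label{sec:5}

We finally show that each of the differences between the Theorem and \eqref{eq:lazard} is forced.

\begin{ex}
For $G=K^\times$ we have $\colim_{G'}H^1_{\an}(G',K)=0$ by Corollary~\ref{cor:reductive}, whereas $H^1(\fg,K)=K$. So the hyperalgebra cannot be replaced by the Lie algebra. For the additive group $G=K$, the space $H^1(\hy(G),K)$ consists of all series $\sum a_jx^{p^j}$, and the analytic classes are the series with positive radius of convergence. So the growth condition cannot be omitted.
\end{ex}

For a locally analytic representation on a Banach space, the comparison map is still defined by the inclusion of convergent cochains into formal ones. Both complexes agree in degree $0$. So the map is bijective on $H^0$ and injective on $H^1$. Density and injectivity fail in the first degrees which remain.

\begin{prop}
The additive group $G=\pi\cO$ has locally analytic Banach representations $V'\subset V$ with the following properties.
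\begin{enumerate}
\item[(a)] The image of $\colim_{G'}H^1_{\an}(G',V)$ in $H^1(G_1,V)$ is strictly smaller than that of $H^1(\hy(G),V)$.
\item[(b)] The map $\colim_{G'}H^2_{\an}(G',V')\to H^2(\hy(G),V')$ is not injective.
\end{enumerate}
\end{prop}
\begin{proof}
Let $V$ have the orthonormal basis $a,b_j,c_j$ $(j\geq1)$, and let $V'$ be the closed span of the $b_j$ and $c_j$. Define operators $D_0,D_1,\dots$ of norm at most $1$ by
\[
D_0b_j=\pi^{jp^j}c_j,\qquad D_ja=c_j\qquad(j\geq1),
\]
and by zero on all other basis vectors. All products $D_iD_j$ vanish. Hence $x\mapsto1+\sum_{j\geq0}x^{p^j}D_j$ is an analytic representation of $G$, with $V/V'=K$ trivial. The hyperalgebra is the commutative algebra generated by the $\partial_{p^j}$ subject to $\partial_{p^j}^p=0$, and $\partial_{p^j}$ acts as $D_j$.

Extend the operators to $V\oplus Kw$ by $D_0w=a$ and $D_jw=\pi^{-jp^j}b_j$ for $j\geq1$. They still commute and have square zero. This extension of $K$ by $V$ defines a formal $1$-cocycle with values in $V$ whose reduction modulo $V'$ is the cocycle $x$.

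On the other hand, every $1$-cocycle $\sum f_kx^k$ satisfies $D_0f_{p^j}=D_jf_1$. If $t$ is the $a$-coordinate of $f_1$, then the $b_j$-coordinate of $f_{p^j}$ is thus $\pi^{-jp^j}t$. So $t=0$ whenever the cocycle converges near $0$. Since $D_0V\subset V'$, the number $t$ depends only on the class in $H^1(G_1,V)$. This proves (a).

We have also seen that the class $x\in H^1_{\an}(G,K)$ lifts to $V$ formally, but not analytically on any open subgroup. As $V=V'\oplus Ka$ topologically, we have long exact sequences in both theories. The image of $x$ under the connecting map is a nonzero element of the kernel in (b).
\end{proof}

\appendix
\section*{Appendix: A convergence lemma}

We prove a quantitative form of the classical Mittag-Leffler argument. Completeness of $K$ plays no role here.

Let $(C_r)_{r\geq0}$ be a tower of complexes of torsion free $\cO$-modules with surjective transition maps, written $z\mapsto z|_r$. Define $C^\dagger$ by \eqref{eq:dagger}. For fixed integers $c,L\geq0$ we consider two conditions, each required for all $r$.
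\begin{itemize}
\item[$(\mathrm T_n)$] The torsion of $H^n(C_r)$ is killed by $\pi^{cp^r}$.
\item[$(\mathrm M_n)$] For every $z\in H^n(C_{r+L})$ there is a $z'\in H^n(C_{r+L+1})$ with $z'|_r=\pi^{cp^r}z|_r$.
\end{itemize}

\begin{lemma}\label{lem:tower}
Consider the map $\theta\colon H^n(C^\dagger)\to\lim_r(H^n(C_r)\otimes K)$.
\begin{enumerate}
\item[(a)] Under $(\mathrm M_n)$, the spaces $H^n(C^\dagger)$ and $H^n(C_{r+L})\otimes K$ have the same image in $H^n(C_r)\otimes K$ for every $r$.
\item[(b)] Under $(\mathrm T_n)$ and $(\mathrm M_{n-1})$, the map $\theta$ is injective.
\item[(c)] Under $(\mathrm T_n)$, the image of $\theta$ consists of those $(\xi_r)_r$ for which there is an $a$ such that $\pi^{ap^r}\xi_r$ comes from $H^n(C_r)$ for all $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $(\mathrm M_j)$. Since coboundaries lift along the transition maps, the condition also holds for cocycles in place of classes. Let $w\in C^\dagger$ have degree $j+1$. Suppose that for some $a\geq c$ and all $r\geq r_0$ we are given
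\[
b_r\in\pi^{-ap^r}C_{r+L}\quad\text{with}\quad db_r=w|_{r+L}.
\]
We claim that there is a $y\in C^\dagger$ with $dy=w$ and $y|_{r_0}=b_{r_0}|_{r_0}$.

Starting from $y_{r_0}=b_{r_0}$, we construct $y_r\in\pi^{-2ap^r}C_{r+L}$ with $dy_r=w|_{r+L}$ and $y_{r+1}|_r=y_r|_r$. Given $y_r$, the difference $y_r-b_{r+1}|_{r+L}$ is a cocycle in $\pi^{-ap^{r+1}}C_{r+L}$. By $(\mathrm M_j)$ it has the same restriction to level $r$ as a cocycle
\[
z\in\pi^{-ap^{r+1}-cp^r}C_{r+L+1}\subset\pi^{-2ap^{r+1}}C_{r+L+1}.
\]
Put $y_{r+1}:=b_{r+1}+z$. The elements $y_r|_r$ are compatible and define the required $y$.

For (a), apply the claim with $j=n$, $w=0$, a given cocycle $b_{r_0}$, and $b_r=0$ for $r>r_0$. For (b), let $w$ represent a class in the kernel of $\theta$. Then $(\mathrm T_n)$ provides the $b_r$, and the claim with $j=n-1$ shows that $w$ is a coboundary in $C^\dagger$.

In (c), one inclusion is clear. For the other, represent $\xi_r$ by a cocycle $z_r\in\pi^{-ap^r}C_r$, where $a\geq c$. We construct compatible representatives $y_r\in\pi^{-2ap^r}C_r$, starting from $y_0=z_0$. The cocycle $y_r-z_{r+1}|_r$ lies in $\pi^{-ap^{r+1}}C_r$ and is a coboundary in $C_r\otimes K$. By $(\mathrm T_n)$ it equals $db$ for some $b\in\pi^{-2ap^{r+1}}C_r$. Lift $b$ to $b'\in\pi^{-2ap^{r+1}}C_{r+1}$ and put $y_{r+1}:=z_{r+1}+db'$. Then $(y_r)_r$ is a cocycle in $C^\dagger$ which maps to $(\xi_r)_r$.
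\end{proof}

\begin{thebibliography}{RJRC23}

\bibitem[Hau26]{Hauck}
Maximilian Hauck, \emph{Locally analytic representations in mixed characteristic via stacks}, arXiv:2609.28141, 2026.

\bibitem[HKN11]{HKN}
Annette Huber, Guido Kings, and Niko Naumann, \emph{Some complements to the Lazard isomorphism}, Compos. Math. \textbf{147} (2011), no.~1, 235--262.

\bibitem[HS77]{HS}
Robin Hartshorne and Robert Speiser, \emph{Local cohomological dimension in characteristic $p$}, Ann. of Math. (2) \textbf{105} (1977), 45--79.

\bibitem[Jan03]{Jantzen}
Jens Carsten Jantzen, \emph{Representations of algebraic groups}, second ed., Mathematical Surveys and Monographs, vol.~107, American Mathematical Society, Providence, RI, 2003.

\bibitem[Koh11]{Kohlhaase}
Jan Kohlhaase, \emph{The cohomology of locally analytic representations}, J. Reine Angew. Math. \textbf{651} (2011), 187--240.

\bibitem[Laz65]{Lazard}
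Michel Lazard, \emph{Groupes analytiques $p$-adiques}, Inst. Hautes \'Etudes Sci. Publ. Math. (1965), no.~26, 389--603.

\bibitem[LC07]{LC}
Jue Le and Xiao-Wu Chen, \emph{Karoubianness of a triangulated category}, J. Algebra \textbf{310} (2007), 452--457.

\bibitem[Lec12]{Lechner}
Sabine Lechner, \emph{A comparison of locally analytic group cohomology and Lie algebra cohomology for $p$-adic Lie groups}, arXiv:1201.4550, 2012.

\bibitem[Lin24]{Linden}
Georg Linden, \emph{The functors $\mathcal F^G_P$ over local fields of positive characteristic}, arXiv:2407.06873, 2024.

\bibitem[Por25]{Porat}
Gal Porat, \emph{Solid locally analytic representations in mixed characteristic}, arXiv:2510.13673, 2025.

\bibitem[RJRC21]{RJRC1}
Joaqu\'in Rodrigues Jacinto and Juan Esteban Rodr\'iguez Camargo, \emph{Solid locally analytic representations of $p$-adic Lie groups}, arXiv:2110.11916, 2021.

\bibitem[RJRC23]{RJRC2}
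Joaqu\'in Rodrigues Jacinto and Juan Esteban Rodr\'iguez Camargo, \emph{Solid locally analytic representations}, arXiv:2305.03162, 2023.

\bibitem[RSV17]{RSV}
Theo Raedschelders, \v{S}pela \v{S}penko, and Michel Van den Bergh, \emph{The Frobenius morphism in invariant theory}, arXiv:1705.01832, 2017.

\bibitem[SV97]{SVdB}
Karen E. Smith and Michel Van den Bergh, \emph{Simplicity of rings of differential operators in prime characteristic}, Proc. London Math. Soc. (3) \textbf{75} (1997), 32--62.

\bibitem[Tam15]{Tamme}
Georg Tamme, \emph{On an analytic version of Lazard's isomorphism}, Algebra Number Theory \textbf{9} (2015), no.~4, 937--956.

\end{thebibliography}

\end{document}
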